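\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bF}{\bm{F}}
\newcommand{\bD}{\bm{D}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\crit}{\mathrm{cr}}

\title{Mach reflection of solitary waves and triple-point wakes\\ in the full Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper extends the modulation theory of Mach reflection from the Kadomtsev--Petviashvili (KP) and Benney--Luke (BL) equations to the full Euler equations for gravity waves. We derive exact jump conditions for a steady junction of three solitary waves of any amplitude, including the drag of a trailing wake. For zero drag, and under a convexity condition, we prove that they have exactly one admissible solution at each angle of incidence up to a critical angle, which is fixed by one scalar equation. The condition holds for all BL solitons and for small Euler solitary waves. We then obtain the first finite-amplitude correction to Miles' theory. For an incident height $a_0$ on unit depth, the critical angle is $\sqrt{3a_0}\,(1-17a_0/8+\cdots)$ and the largest stem amplification is $4-3a_0+\cdots$, with an error bound in terms of the drag. This correction has the opposite sign to that of the higher-order KP formula in current use. Finally, we prove that the Euler equations have no small-amplitude Y-shaped solitary wave without a wake.
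\end{abstract}

\noindent\textbf{Key words:} solitary waves; surface gravity waves; Mach reflection

\section{Introduction}
A solitary wave that meets a wall at a small angle is not reflected specularly. The incident and reflected crests meet away from the wall and are joined to it by a third crest, the Mach stem. The pattern was studied in the laboratory by Perroud (1957) and explained by Miles (1977a,b) as a resonance of three solitons. Let $a_0$ and $a_w$ be the heights of the incident wave and the stem in units of the depth, and let $\theta_0$ be the angle of incidence. As $a_0\to0$, Miles' theory gives
\begin{equation}
\frac{a_w}{a_0}=(1+k)^2,\qquad k=\frac{\theta_0}{\sqrt{3a_0}}\le1 .
\label{miles}
\end{equation}
The fourfold amplification at $k=1$ has long been debated. Melville (1980) did not observe it, and examined the model in the light of mass and energy conservation. Tanaka (1993) found large departures from \eqref{miles} in simulations at finite amplitude. Li, Yeh \& Kodama (2011) revisited the experiments, and Knowles \& Yeh (2019) reached an amplification of $3.91$ numerically.

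The standard correction to \eqref{miles} is the higher-order Kadomtsev--Petviashvili (KP) formula of Kodama \& Yeh (2016). As stated by Leduque et al.\ (2026, equations 11--13), it reads
\begin{equation}
\frac{a_w}{a_0}\,\frac{1+\sqrt{1+5a_0}}{(1+\sqrt{1+5a_w})\cos^2\theta_0}=(1+\kappa)^2,\qquad
\kappa=\frac{\sqrt{1+\sqrt{1+5a_0}}\,\tan\theta_0}{\sqrt{6a_0}\,\cos\theta_0}<1 .
\label{KY}
\end{equation}
Leduque et al.\ find rather good agreement with their simulations, but describe the comparison as indecisive near resonance.

Modulation theory offers a route that does not need multi-soliton solutions. For the KP equation, Ryskamp et al.\ (2021, 2022) described Mach expansion by a rarefaction wave and Mach reflection by modified Rankine--Hugoniot conditions. Wang \& Hoefer (2026) analysed the passage of modulations through the triple point. The work closest to ours is that of Hu, Luo \& Wang (2024), who carried the method over to the isotropic Benney--Luke (BL) equation. They proposed jump conditions, solved them numerically, and obtained the stem amplitude and critical angle, in good agreement with simulations of that equation.

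Three questions remain. First, the BL equation is weakly nonlinear, so its corrections to \eqref{miles} need not be those of water waves. Second, the jump conditions have not been shown to possess a unique solution or a unique critical angle. Third, a non-integrable system may have conservation laws that contradict these conditions.

In this work we address the three questions for the full Euler equations. The main quantitative result is that the jump conditions yield
\begin{equation}
\frac{a_w}{a_0}=(1+k)^2+\frac{a_0}{4}\,k(1+k)(3+3k+5k^2)+O(a_0^2+d),
\label{main}
\end{equation}
where $d$ is the normalized drag of the wake behind the triple point. The four theorems below are proved. We do not prove that Euler flows with a triple point exist, and our estimate $d=O(a_0^2)$ is formal.

Section~\ref{s:form} presents the conservation laws and the integrals of the solitary wave. In section~\ref{s:mod} we recall the modulation equations and derive the exact jump conditions (Theorem~\ref{t:jump}). Section~\ref{s:exp} treats Mach expansion, which later serves as a check. Section~\ref{s:ref} solves the jump conditions, first globally (Theorem~\ref{t:global}) and then explicitly at small amplitude (Theorem~\ref{t:small}). Section~\ref{s:wake} shows that the wake cannot be absent (Theorem~\ref{t:wake}), and section~\ref{s:con} concludes. Appendix~\ref{app} justifies the expansions of the solitary wave.

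\section{Mathematical Formulation}\label{s:form}
\subsection{Steady Euler equations and conservation laws}
Consider an irrotational flow of an ideal fluid over a flat bed, with gravity and the undisturbed depth scaled to one. We write $\bx=(x,y)$, and $\nabla$ denotes the horizontal gradient. A pattern that translates with velocity $\bs$ has elevation $\eta(\bx)>-1$ and potential $\phi(\bx,z)$ satisfying
\begin{equation}
\begin{gathered}
\nabla^2\phi+\phi_{zz}=0\quad(-1<z<\eta),\qquad \phi_z=0\quad(z=-1),\\
(\nabla\phi-\bs)\cdot\nabla\eta=\phi_z,\qquad p=0\quad(z=\eta),
\end{gathered}
\label{euler}
\end{equation}
where $p=\bs\cdot\nabla\phi-\frac12(|\nabla\phi|^2+\phi_z^2)-z$ is the pressure. Solutions are taken to be $C^2$ up to the boundary, with $\eta$, $\nabla\eta$ and the velocity bounded. Put $S=|\bs|$, $\psi=\phi|_{z=\eta}$ and $\bQ=\int_{-1}^\eta\nabla\phi\dd z$. Integration over the depth gives the mass and momentum laws
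\begin{equation}
\nabla\cdot(\bQ-\eta\bs)=0,\qquad
\partial_j\int_{-1}^{\eta}\big[(\partial_i\phi-s_i)(\partial_j\phi-s_j)+p\,\delta_{ij}\big]\dd z=0 .
\label{cons}
\end{equation}

We need a momentum flux with no linear terms. Adding $s_i$ times the first law to the second leaves the flux
\[
\int_{-1}^{\eta}\partial_i\phi\,\partial_j\phi\dd z-Q_is_j+(\bs\cdot\bQ-\mathcal E)\,\delta_{ij},\qquad
\mathcal E=\tfrac12\int_{-1}^{\eta}(|\nabla\phi|^2+\phi_z^2)\dd z+\tfrac12\eta^2,
\]
up to a constant. Now $\bQ=\eta\nabla\psi+\nabla\chi$ with $\chi=\int_{-1}^\eta\phi\dd z-\eta\psi$, and $\partial_j(\delta_{ij}\,\bs\cdot\nabla\chi-s_j\partial_i\chi)$ vanishes identically. Hence
\begin{equation}
\partial_jT_{ij}=0,\qquad
T_{ij}=\int_{-1}^{\eta}\partial_i\phi\,\partial_j\phi\dd z-\eta\,s_j\,\partial_i\psi+(\eta\,\bs\cdot\nabla\psi-\mathcal E)\,\delta_{ij}.
\label{T}
\end{equation}

\subsection{Line solitary waves}\label{s:line}
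A line solitary wave with speed $c>1$ and unit normal $\bn$ depends on $\bx$ only through $\xi=\bn\cdot\bx$. It solves \eqref{euler} whenever $\bs\cdot\bn=c$, and it decays exponentially in $\xi$ (Amick \& Toland 1981). Its mass, circulation, impulse, energy and action per unit crest length are
\begin{equation}
M=\int\eta\dd\xi,\quad \Gamma=\int\psi_\xi\dd\xi,\quad P=\int\eta\psi_\xi\dd\xi,\quad E=\int\mathcal E\dd\xi,\quad L=cP-E .
\end{equation}
The kinetic energy is $cP/2$, so the potential energy is $(E-L)/2$. Let $\mu=c^2-1$, and let a prime on these integrals denote $\mathrm d/\mathrm dc$. Along a smooth branch of solitary waves, the classical identities (Longuet-Higgins 1974) take the form
\begin{equation}
L'=P,\qquad E'=cP',\qquad \mu M=\tfrac32(E-L),\qquad \Gamma=cM-P .
\label{ident}
\end{equation}
For the small-amplitude branch, Appendix~\ref{app} gives
\begin{equation}
\begin{aligned}
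L&=\tfrac15\gamma\mu^{5/2}\big(1-\tfrac17\mu+\cdots\big),&
E&=\gamma\mu^{3/2}\big(1+e_1\mu+\cdots\big),\quad e_1=\tfrac35,\\
M&=\tfrac4{\sqrt3}\mu^{1/2}\big(1+\tfrac25\mu+\cdots\big),&
\Gamma&=\tfrac4{\sqrt3}\mu^{1/2}\big(1+\tfrac7{30}\mu+\cdots\big),
\end{aligned}
\label{series}
\end{equation}
with $\gamma=8/(3\sqrt3)$. Each bracket has as many continuous derivatives near $\mu=0$ as we require. The height $a$ is related to the speed by $\mu=a-a^2/20+O(a^3)$ (Fenton 1972).

Define $\nu^2=E/P'$. We say that a family of solitary waves is \emph{convex} if $L$ is of class $C^3$, if $L$, $P$ and $\nu$ tend to zero as $c\to1$, and if
\begin{equation}
P'>0,\qquad (c^2+\nu^2)'>0 .
\label{convex}
\end{equation}
Then $L$, $P$ and $E$ are positive. By \eqref{series}, $\nu^2=\mu/(3+2e_1\mu+\cdots)$, so the Euler family is convex on some interval $1<c\le c_{\max}$.

For the BL equation, the density and flux in the modulation equation of Hu et al.\ (2024), whose amplitude parameter is our $\mu$, are $P$ and $E\bn$ with
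\begin{equation}
P=\mu^{3/2}\,\frac{5+4\mu}{1+\mu},\qquad E=\mu^{3/2}\,\frac{5+3\mu}{c},\qquad L=\frac{\mu^{5/2}}{c}.
\label{BL}
\end{equation}
The first two identities in \eqref{ident} hold, and $e_1=1/10$. Moreover,
\[
\nu^2=\frac{\mu(1+\mu)(5+3\mu)}{12\mu^2+25\mu+15},\qquad
\frac{\mathrm d\nu^2}{\mathrm d\mu}=\frac{36\mu^4+150\mu^3+275\mu^2+240\mu+75}{(12\mu^2+25\mu+15)^2}>0 .
\]
The BL family is therefore convex for all $c>1$.

\section{Modulation Theory}\label{s:mod}
\subsection{Slowly varying crests}
The ray theory of solitary waves is classical (Ostrovsky \& Shrira 1976; Miles 1977c; Pedersen 1994). It is a formal approximation, and none of our proofs depends on it. A crest with normal $\bn=(\cos\vartheta,\sin\vartheta)$ advances at the local speed $c$ and conserves energy in ray tubes:
\[
(\tan\vartheta)_t+(c\sec\vartheta)_y=0,\qquad (E\sec\vartheta)_t+(cE\tan\vartheta)_y=0 .
\]
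With $E'=cP'$, these equations have the diagonal form
\begin{equation}
\big[\partial_t+(c\sin\vartheta\pm\nu\cos\vartheta)\,\partial_y\big]\big(\vartheta\pm\Theta(c)\big)=0,\qquad
\Theta(c)=\int_1^c\frac{\mathrm d\tilde c}{\nu(\tilde c)} .
\label{riemann}
\end{equation}
Thus modulations run along the crest with velocities $\pm\nu$.

\subsection{Exact jump conditions}
Take three line solitary waves, or legs, with normals $\bn_j$, arbitrary phases, and tangents $\bt_j=J\bn_j$, where $J$ is the anticlockwise rotation by $\pi/2$. They are steady in the same frame if $c_j=\bs\cdot\bn_j$. The triple point then slides along leg $j$ with velocity
\begin{equation}
b_j=\bs\cdot\bt_j,\qquad b_j^2+c_j^2=S^2 .
\label{kin}
\end{equation}
Leg $j$ extends to infinity in the direction $\sigma_j\bt_j$, where $\sigma_j=\pm1$, and the three directions are distinct.

Let $U(\bx)$ consist of $\eta$, $\nabla\eta$ and the velocity, the last regarded as a function of $(z+1)/(1+\eta)\in[0,1]$ with the supremum norm. Let $U_j$ be the same object for leg $j$ on the half-plane $\sigma_j\bt_j\cdot\bx>0$, and zero elsewhere. We call $W=U-U_1-U_2-U_3$ the \emph{wake}.

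A solution of \eqref{euler} on the whole plane is a \emph{steady triad} if $W(\bx+R\sigma_j\bt_j)\to0$ as $R\to\infty$, locally uniformly in $\bx$, for each $j$. No decay is assumed away from the legs. The triad is \emph{wake-free} if, in addition,
\begin{equation}
\liminf_{R\to\infty}\oint_{|\bx|=R}|W|\dd\ell=0 .
\label{free}
\end{equation}
This holds if $W=o(1/|\bx|)$. For the Y-shaped soliton of the KP equation, the corresponding remainder is exponentially small.

By \eqref{T}, the flux of $T$ through the circle $|\bx|=R$ is zero. Since $T$ is a polynomial in $U$ with no constant or linear term, and $U$ is bounded,
\begin{equation}
\Big|T(U)-\sum_jT(U_j)-T(W)\Big|\le C\sum_j|U_j||W|+C\sum_{i\ne j}|U_i||U_j| .
\label{cross}
\end{equation}
On the circle, $|U_j|$ decays exponentially with the arc length from the point $R\sigma_j\bt_j$, uniformly in $R$. The integral of the right-hand side therefore tends to zero, by dominated convergence. For the same reason, the flux of $T(U_j)$ tends to
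\[
\sigma_j\int T(U_j)\,\bt_j\dd\xi=\sigma_j(L_j\bt_j-P_jb_j\bn_j)=\sigma_jJ\bF_j,\qquad
\bF_j=P_j\bs-E_j\bn_j .
\]
It follows that the flux of $T(W)$ has a limit $\bD$, which we call the \emph{drag}, and that $J\sum\sigma_j\bF_j+\bD=0$.

The fields $\bQ-\eta\bs$ and $\nabla\psi$ are also polynomials in $U$ with no constant term, so they satisfy \eqref{cross}. The first has zero flux through the circle, and the second has zero circulation around it. Leg $j$ contributes $-\sigma_jM_jb_j$ and $-\sigma_j\Gamma_j$, respectively, in the limit. The wake contributes at most $C\oint|W|\dd\ell$. This proves the following result.

\begin{theorem}\label{t:jump}
Every steady triad of the Euler equations satisfies
\begin{equation}
\sum_j\sigma_j(P_j\bs-E_j\bn_j)=J\bD,\qquad |\bD|\le C\liminf_{R\to\infty}\oint_{|\bx|=R}|W|^2\dd\ell,
\label{jump}
\end{equation}
where $C$ depends only on $S$ and $\sup|W|$. A wake-free triad has $\bD=0$ and also satisfies
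\begin{equation}
\sum_j\sigma_jM_jb_j=0,\qquad \sum_j\sigma_j\Gamma_j=0 .
\label{extra}
\end{equation}
\end{theorem}

With $\bD=0$ and the functions \eqref{BL}, equation \eqref{jump} is the modified Rankine--Hugoniot condition of Hu et al.\ (2024). Their classical conditions state that $c_j=\bs\cdot\bn_j$. Theorem~\ref{t:jump} explains why these are the right conditions to keep: a weak wake perturbs \eqref{jump} quadratically, whereas it perturbs \eqref{extra} linearly.

\section{Diverging Crests -- Mach Expansion}\label{s:exp}
Let the fluid occupy $y>0$, with a wall or symmetry plane at $y=0$. The incident wave has speed $c_0$ and normal $(\cos\theta_0,-\sin\theta_0)$. For $-\pi/2<\theta_0<0$ it moves away from the wall, and \eqref{riemann} is solved by the centred fan
\[
\vartheta=|\theta_0|+\Theta(c)-\Theta(c_0),\qquad y/t=c\sin\vartheta+\nu\cos\vartheta .
\]
Along the fan, $\mathrm d(y/t)/\mathrm dc=(c^2+\nu^2)'\cos\vartheta/(2\nu)$. The two inequalities \eqref{convex} thus express hyperbolicity and genuine nonlinearity.

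The stem has $\vartheta=0$, so its speed is given by $\Theta(c_w)=\Theta(c_0)+\theta_0$. It exists as long as $|\theta_0|<\Theta(c_0)$. From \eqref{series},
\begin{equation}
\Theta=\sqrt{3\mu}\,\Big[1+\Big(\frac{e_1}9-\frac16\Big)\mu+O(\mu^2)\Big].
\end{equation}
For water waves this is $\sqrt{3a}\,[1-a/8+O(a^2)]$. Hence, for fixed $k\in(-1,0)$,
\begin{equation}
\frac{a_w}{a_0}=(1+k)^2+\frac{a_0}4\,k(1+k)(3+3k+k^2)+O(a_0^2).
\label{expansion}
\end{equation}

\section{Converging Crests -- Mach Reflection}\label{s:ref}
For $\theta_0>0$ we follow Miles (1977b) in modelling the neighbourhood of the triple point by a steady triad. The subscripts $0$, $r$ and $w$ refer to the incident wave, the reflected wave and the stem, so that $\sigma_0=\sigma_r=1$ and $\sigma_w=-1$. We have $\bn_w=(1,0)$, $\bn_r=(\cos\theta_r,\sin\theta_r)$ and $\bs=(c_w,b_w)$, where $b_w$ is the growth rate of the stem. The angles are
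\begin{equation}
\theta_0=\beta_0-\beta_w,\qquad \theta_r=\beta_w-\beta_r,\qquad \beta_j=\arcsin(b_j/S).
\label{angles}
\end{equation}
Introduce the components
\begin{equation}
G=\bs\times\bF=Eb,\qquad H=\bs\cdot\bF=S^2P-cE=cL+Pb^2 .
\end{equation}
Then \eqref{jump} becomes
\begin{equation}
G_w-G_0-G_r=-\bs\cdot\bD,\qquad H_w-H_0-H_r=\bs\times\bD .
\label{GH}
\end{equation}
A solution is called \emph{admissible} if
\begin{equation}
b_0>\nu_0,\qquad |b_w|<\nu_w,\qquad b_r<-\nu_r .
\label{lax}
\end{equation}
Both characteristics then enter the triple point along the incident wave, both leave along the reflected wave, and the stem carries one of each. This is the configuration found for the KP Y-soliton by Wang \& Hoefer (2026).

\subsection{Mach reflection at finite amplitude}\label{s:finite}
In this subsection and the next, $\bD=0$ and the family is convex on $(1,\infty)$, with $P\to\infty$ as $c\to\infty$. We study the curve traced by $(G,H)$. It plays the part of the capillarity vector of Hoffman \& Cahn (1972) at a junction of anisotropic interfaces.

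Fix $S>1$, and regard $c=\sqrt{S^2-b^2}$ as a function of $b$ for $|b|\le b_S=\sqrt{S^2-1}$. By \eqref{ident},
\begin{equation}
\frac{\mathrm dG}{\mathrm db}=P'(\nu^2-b^2),\qquad \frac{\mathrm dH}{\mathrm db}=\frac bc\,\frac{\mathrm dG}{\mathrm db}.
\label{curve}
\end{equation}
The quantity $\nu^2-b^2=c^2+\nu^2-S^2$ decreases strictly with $|b|$. It is positive at $b=0$ and negative near $|b|=b_S$, so it vanishes at a single value $|b|=b_*$. Put $G_*=G(b_*)$.

On the middle arc $|b|\le b_*$, $G$ increases from $-G_*$ to $G_*$, and $H=h_m(G)$ with $h_m$ even and increasing in $|G|$. On each outer arc $b_*\le|b|\le b_S$, $|G|$ falls from $G_*$ to $0$, and $H=h_o(|G|)$. The slope of the curve is $b/c$, which increases with $b$. Hence, for interior arguments $g$ and $\tilde g$,
\begin{equation}
h_o(0)=0,\qquad h_o(G_*)=h_m(G_*),\qquad h_o'(g)>|h_m'(\tilde g)| .
\label{slopes}
\end{equation}

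Now prescribe $c_0>1$ and $b_0>\nu_0$, which fixes $S$ and $G_0\in(0,G_*)$. Condition \eqref{lax} places the stem on the middle arc, and gives $G_r=-g$ with $0<g<G_*$. Equations \eqref{GH} reduce to
\[
\Phi(g):=h_o(G_0)+h_o(g)-h_m(G_0-g)=0 .
\]
By \eqref{slopes}, $\Phi$ is strictly increasing. Also $\Phi(0)<0$, because $h_o-h_m$ increases on $[0,G_*]$ and vanishes at $G_*$. Finally, $\Phi(G_*)>h_o(G_0)>0$. There is therefore exactly one admissible solution for each $b_0>\nu_0$.

This solution is a $C^1$ function of $b_0$, since the Jacobian of \eqref{GH} with respect to $(b_w,b_r)$ is, up to sign,
\begin{equation}
\Big(\frac{\mathrm dG}{\mathrm db}\Big)_w\Big(\frac{\mathrm dG}{\mathrm db}\Big)_r\Big(\frac{b_w}{c_w}-\frac{b_r}{c_r}\Big)\ne0 .
\label{jac}
\end{equation}
As $b_0\downarrow\nu_0$ we have $b_*\to\nu_0$ and $G_0-G_*\to0$. Any limit $\bar g$ of $g$ satisfies $h_o(\bar g)=h_m(G_*-\bar g)-h_m(G_*)\le0$, so $\bar g=0$. In this limit, therefore,
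\begin{equation}
b_w\to\nu_0,\qquad c_w\to c_0,\qquad \theta_0\to0 .
\label{weak}
\end{equation}

Next we show that $\Delta P=P_w-P_0-P_r$ is positive. The stem is the fastest leg, because $|b_w|<b_*<b_0,|b_r|$. Since $(E/P)'=P'L/P^2>0$, the positive ratio $H/P=S^2-cE/P$ decreases with $c$. Thus
\[
P_w=\frac{H_0+H_r}{(H/P)_w}>\frac{H_0}{(H/P)_0}+\frac{H_r}{(H/P)_r}=P_0+P_r .
\]

To follow the solution as $b_0$ varies, rotate the axes so that $\bn_0=(1,0)$ and $\bs=(c_0,b_0)$. The polar angles of the normals become $\vartheta_0=0$, $\vartheta_w=\theta_0$ and $\vartheta_r=\theta_0+\theta_r$. By \eqref{angles}, $0<\vartheta_w<\vartheta_r<\pi$. With a dot for $\mathrm d/\mathrm db_0$,
\begin{equation}
\dot c_j=\sin\vartheta_j+b_j\dot\vartheta_j,\qquad
\dot b_j=\cos\vartheta_j-c_j\dot\vartheta_j,\qquad
\dot{\bF}_j=(P_j'b_j\dot c_j-E_j\dot\vartheta_j)\,\bt_j+P_j\dot{\bs}.
\label{dots}
\end{equation}
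We differentiate $\bF_w=\bF_0+\bF_r$ and take the scalar product with $\bn_r$. This eliminates the derivatives of the reflected wave and leaves
\begin{equation}
P_w'(\nu_w^2-b_w^2)\,\dot\theta_0=P_w'b_w\sin\theta_0+\Delta P\,\frac{\sin(\theta_0+\theta_r)}{\sin\theta_r}.
\label{mono}
\end{equation}
Consequently $\dot\theta_0>0$ and $\dot c_w>0$ whenever $b_w\ge0$.

\subsection{Critical angle}
The stem ceases to grow when $b_w=0$. Then $S=c_w$ and $G_r=-G_0$, so $c_r=c_0$ and $\theta_r=\theta_0$. The remaining conditions are
\begin{equation}
c_wL_w=2c_0L_0+2P_0(c_w^2-c_0^2),\qquad \cos\theta_0=c_0/c_w .
\label{crit}
\end{equation}
Conversely, every root $c_w>c_0$ of the first equation gives an admissible solution with $b_w=0$. Indeed, $b_0\le b_*$ would imply $H_0\ge h_m(0)=H_w=2H_0$, which is impossible. A root exists, because the left-hand side is the smaller one at $c_w=c_0$, while $L/c\to\infty$ as $c\to\infty$.

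To prove uniqueness, we evaluate \eqref{dots} and \eqref{mono} at $b_w=0$:
\begin{equation}
\dot b_w=\cos\theta_0\Big(1-\frac{2c_w\Delta P}{E_w}\Big)=-\frac{\cos\theta_0}{E_w}\,\big(c_wP_w+L_w-4c_wP_0\big).
\label{bdot}
\end{equation}
Put $\Delta c=c_w-c_0$. Since $c_0P_0>L_0$, equation \eqref{crit} gives $L_w>2L_0+2P_0\Delta c$. Since $L''>0$, we also have $P_w\Delta c>L_w-L_0$. These two inequalities and \eqref{crit} yield
\[
(c_wP_w+L_w)\,\Delta c>c_wL_w+L_w\Delta c-c_wL_0>c_wL_0+4c_wP_0\,\Delta c .
\]
Hence $\dot b_w<0$ at every zero of $b_w$. There is thus exactly one zero, with $b_w>0$ before it and $b_w<0$ after it. Together with \eqref{weak} and \eqref{mono}, this proves the following result.

\begin{theorem}\label{t:global}
Let the family be convex on $(1,\infty)$ with $P\to\infty$, let $\bD=0$, and fix $c_0>1$. The first equation in \eqref{crit} has exactly one root $c_\crit>c_0$. Put $\theta_\crit=\arccos(c_0/c_\crit)$. The jump conditions have exactly one admissible solution with $b_w\ge0$ if $0<\theta_0\le\theta_\crit$, and none if $\theta_0>\theta_\crit$. As $\theta_0$ increases from $0$ to $\theta_\crit$, the stem speed increases strictly from $c_0$ to $c_\crit$, and $b_w$ vanishes only at $\theta_\crit$.
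\end{theorem}

The theorem covers the BL conditions at every amplitude. For the Euler equations it describes all admissible solutions with $c_w\le c_{\max}$, where $(1,c_{\max}]$ is any interval of convexity. To see this, continue $\nu$ beyond $c_{\max}$ as a positive $C^1$ function that is eventually constant and has $(c^2+\nu^2)'>0$. Then continue $E$ and $P$ by $E'=cE/\nu^2=cP'$. The theorem applies to the continued family. Since the stem is the fastest leg, solutions with $c_w\le c_{\max}$ involve only true solitary waves.

\subsection{Correction to Miles' solution}\label{s:small}
We begin with a calculation that will be used twice. Let $\zeta$ be an amplitude variable such that $\mu$ is a smooth function of $\zeta^2$, with
\begin{equation}
\mu=\zeta^2+\alpha\zeta^4+\cdots,\qquad E=\gamma(\zeta^3+e\zeta^5+\cdots),\qquad e=e_1+\tfrac32\alpha,\qquad \delta:=\alpha+2e .
\label{zeta}
\end{equation}
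We extend $M$, $P$, $E$ and $L$ as odd functions of $\zeta$, and $c$ as an even function. The relations $\mathrm dP=\mathrm dE/c$ and $\mathrm d(cE-P)=E\dd c+(\mu/c)\dd E$ give
\[
P=\gamma\big[\zeta^3+(e-\tfrac3{10})\zeta^5+\cdots\big],\qquad
cE-P=\gamma\big[\tfrac45\zeta^5+\tfrac17(6e+5\alpha-2)\zeta^7+\cdots\big].
\]
Suppose that $\zeta_1,\zeta_2>0$ and $\zeta_1+\zeta_2+\zeta_3=0$. Put $u_j=\zeta_j^2$, $q=\frac12\sum u_j$ and $\Pi=\zeta_1\zeta_2\zeta_3$. With cyclic indices,
\begin{equation}
\begin{gathered}
\sum\zeta_j^3=3\Pi,\qquad \sum\zeta_j^5=5\Pi q,\qquad \sum\zeta_j^7=7\Pi q^2,\qquad \sum\zeta_j^3(\zeta_{j+1}-\zeta_{j+2})=0,\\
(\zeta_{j+1}-\zeta_{j+2})^2=4q-3u_j,\qquad \zeta_{j+1}\zeta_{j+2}=u_j-q .
\end{gathered}
\label{sym}
\end{equation}
An odd remainder $f$ with $f''=O(\zeta^{2n+1})$ contributes
\[
\sum f(\zeta_j)=-\int_0^{\zeta_1}\!\!\int_0^{\zeta_2}f''(v_1+v_2)\dd v_2\dd v_1=O(|\Pi|q^n).
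\]
The condition $\sum H_j=0$ is therefore equivalent to
\begin{equation}
S^2-1=\frac{\sum(cE-P)_j}{\sum P_j}=\frac{4q}3\Big(1-\frac{8e}3q\Big)+\frac53\,\delta q^2+O(q^3),
\label{S1}
\end{equation}
where the error is uniform in $\zeta_2/\zeta_1$.

We now solve \eqref{kin}, \eqref{GH} and the first equation in \eqref{angles} for given $a_0$, $\theta_0$ and right-hand sides of \eqref{GH}. Let $k$ lie in a compact subset of $(0,\infty)$, and define
\begin{equation}
d=a_0^{-2}\,|\bs\cdot\bD|+a_0^{-5/2}\,|\bs\times\bD| .
\label{d}
\end{equation}
This measures the drag against the corresponding fluxes of the legs. Choose $\zeta=\mu^{1/2}(1+e_1\mu/4)$, so that $\delta=0$ and $e=e_1/4$. With $\varepsilon=\zeta_0$, write $\zeta_j=\varepsilon X_j$ and $b_j=\varepsilon B_j$ for $j=0,r,w$, and $S^2-1=\varepsilon^2Z$. The six scaled equations are smooth in $\varepsilon^2$, and the drag enters them at order $d$. At $\varepsilon=d=0$ they read
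\[
X_j^2+B_j^2=Z,\qquad \sum\sigma_jX_j^3B_j=0,\qquad \sum\sigma_j\big(\tfrac15X_j^5+X_j^3B_j^2\big)=0,\qquad B_0-B_w=\sqrt3\,k .
\]
Miles' solution is
\[
(X_0,X_r,X_w)=(1,k,1+k),\quad \sqrt3\,(B_0,B_r,B_w)=(1+2k,-2-k,1-k),\quad Z=\tfrac43(1+k+k^2).
\]
It satisfies \eqref{lax} strictly, since $\nu_j/\varepsilon\to X_j/\sqrt3$.

At fixed $Z$, the first five equations have an invertible Jacobian there, because the limit of \eqref{jac} is a non-zero multiple of $(X_w^2-3B_w^2)(X_r^2-3B_r^2)(B_w-B_r)\neq0$. Their nearby solutions form a single curve, which must be Miles' family. Since $\mathrm dk/\mathrm dZ\ne0$ on that curve, the Jacobian of all six equations is invertible. By the implicit function theorem, there is a unique nearby solution for small $\varepsilon$ and $d$. Its distance from any nearby approximate solution is bounded by a constant times the residual.

As an approximate solution, take $(\zeta_1,\zeta_2,\zeta_3)=(\zeta_0,\zeta_r,-\zeta_w)$ with
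\begin{equation}
\begin{gathered}
\zeta_w=\zeta_0+\zeta_r,\qquad b_j=\lambda(\zeta_{j+1}-\zeta_{j+2})(1-eu_j),\\
\lambda^2=\tfrac13\big(1-\tfrac83eq\big),\qquad S^2-1=4q\lambda^2,
\end{gathered}
\label{approx}
\end{equation}
where $\lambda>0$ and $(b_1,b_2,b_3)=(b_0,b_r,b_w)$. By \eqref{sym} and $\delta=0$, we have $\mu_j+b_j^2=S^2-1+O(\varepsilon^6)$ and $\sum E_jb_j=O(\varepsilon^8)$. By \eqref{S1}, $\sum H_j=O(\varepsilon^9)$. All these residuals are $O(\varepsilon^4)$ after scaling.

For the angles we use $\beta_j=b_j[1-\frac49q-\frac16u_j+O(\varepsilon^4)]$, together with the identity $(\zeta_2-\zeta_3)u_1-(\zeta_1-\zeta_2)u_3=q\zeta_2$ and its cyclic permutations. Up to relative errors $O(\varepsilon^4)$,
\begin{equation}
\frac{\theta_0}{\zeta_r}=\frac{\theta_r}{\zeta_0}=\sqrt3\,\Big[1-\Big(\frac{5e}3+\frac12\Big)q\Big].
\label{theta}
\end{equation}
This determines $\zeta_r$. For water waves, $e=3/20$ and $\zeta=\sqrt a\,[1+a/8+O(a^2)]$, so
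\[
\zeta_r=k\sqrt{a_0}\,\big[1+\tfrac34(1+k+k^2)a_0+O(a_0^2)\big].
\]
The heights follow from $a=\zeta^2-\zeta^4/4+O(\zeta^6)$, and $b_w=0$ corresponds to $\zeta_r=\zeta_0$. We arrive at the following result.

\begin{theorem}\label{t:small}
Let $k$ lie in a compact subset of $(0,\infty)$, and let $a_0$ and $d$ be sufficiently small. The Euler jump conditions have a unique solution near Miles' solution in the scaled variables. It is admissible, its stem height is given by \eqref{main}, and
\begin{equation}
\frac{a_r}{a_0}=k^2\Big[1+\frac{a_0}4(6+6k+5k^2)\Big],\qquad
\frac{\theta_r}{\sqrt{3a_0}}=1-\frac{a_0}8(5+6k+6k^2),
\end{equation}
with errors $O(a_0^2+d)$. When $b_w=0$,
\begin{equation}
\theta_\crit=\sqrt{3a_0}\,\Big[1-\frac{17}8a_0+O(a_0^2+d)\Big],\qquad
\frac{a_w}{a_0}=4-3a_0+O(a_0^2+d).
\label{four}
\end{equation}
\end{theorem}

For $d=0$ and $\theta_0\le\theta_\crit$ this is the solution of Theorem~\ref{t:global}, so \eqref{four} gives the largest amplification of a Mach stem.

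The size of $d$ in an actual flow can be estimated formally. In an expansion in powers of $a_0$ on the KP scales, the leading term is the Y-soliton, which has no wake. The wake thus has relative amplitude $O(a_0)$. Since $T$ is quadratic at leading order, $d=O(a_0^2)$. On this estimate the wake does not affect the corrections above, but it enters at the next order.

\subsection{Comparison between the Euler, BL and KP predictions}
The Euler and BL results are best compared in terms of speeds. For general $e_1$, equations \eqref{approx} and \eqref{crit} give
\begin{equation}
\frac{c_\crit^2-1}{c_0^2-1}=4-6e_1\mu_0+O(\mu_0^2),\qquad
\tan\theta_\crit=\sqrt{3\mu_0}\,\big[1-(e_1+\tfrac12)\mu_0+O(\mu_0^2)\big].
\label{general}
\end{equation}
With $e_1=1/10$ and $c_0=1+\epsilon$, the second formula becomes $\sqrt{6\epsilon}\,(1-19\epsilon/20+\cdots)$, as found by Hu et al.\ (2024). Inserting \eqref{BL} into \eqref{crit} also reproduces their equation for the critical stem. Water waves have $e_1=3/5$, which changes $19/20$ to $39/20$. The BL equation thus captures about half of the correction to the critical slope, and one sixth of the correction in the first formula of \eqref{general}.

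Expansion of the higher-order KP formula \eqref{KY} gives
\begin{equation}
\frac{a_w}{a_0}=(1+k)^2+\frac{a_0}4\,k(1+k)(15+3k+13k^2)+O(a_0^2).
\label{KY2}
\end{equation}
At $\kappa=1$ it predicts $k=1-25a_0/8+\cdots$ and an amplification of $4+3a_0+\cdots$. Formula \eqref{KY2} exceeds \eqref{main} by $a_0k(1+k)(3+2k^2)$. By Theorem~\ref{t:small}, a steady triad near Miles' solution can obey \eqref{KY} only if $d$ is at least of order $a_0$. That would call for a wake of relative amplitude $a_0^{1/2}$, which an expansion in integer powers of $a_0$ does not contain.

Ray theory supplies an independent check. Shock and rarefaction curves are expected to have second-order contact at zero strength. Formulas \eqref{main} and \eqref{expansion} do agree through order $k^2$, whereas \eqref{KY2} departs from \eqref{expansion} at order $k$.

\section{Wake of the Triple Point}\label{s:wake}
In the variable $\zeta$ used for Theorem~\ref{t:small}, the circulation is $\Gamma=(4/\sqrt3)(\zeta+\zeta^3/12+\cdots)$. For $d=O(a_0^2)$, that solution therefore has
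\begin{equation}
\Gamma_w-\Gamma_0-\Gamma_r=\sqrt{a_0a_ra_w/3}+O(a_0^{5/2}).
\label{defect}
\end{equation}
The potential is single-valued, so a wake must carry this difference. A similar mismatch is present in the BL equation, where the potential jump is $4\sqrt\mu$. The values $\mu_0=0.21$, $\mu_r\approx0.0568$ and $\mu_w\approx0.4781$ of Hu et al.\ (2024) give $\sqrt{\mu_w}-\sqrt{\mu_0}-\sqrt{\mu_r}\approx-0.005$.

We now exclude all wake-free triads with small legs, whether or not they are close to Miles' solution. Suppose that one exists. By \eqref{extra} the signs $\sigma_j$ are not all equal, so we may assume $\sigma_1=\sigma_2=-\sigma_3$. This time we use the circulation as the amplitude variable:
\[
\zeta_j=\sigma_1\sigma_j\,\frac{\sqrt3}4\,\Gamma_j,\qquad \zeta_1\ge\zeta_2>0 .
\]
Then $\sum\zeta_j=0$ exactly, and Theorem~\ref{t:jump} gives $\sum M_jb_j=\sum E_jb_j=\sum H_j=0$. By \eqref{series} and \eqref{zeta},
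\begin{equation}
\alpha=-\tfrac7{15},\qquad e=-\tfrac1{10},\qquad \delta=-\tfrac23 .
\end{equation}

Write $M=(4/\sqrt3)\,\zeta(1+mu+\cdots)$, where $u=\zeta^2$ and $m=1/6$. Then $E/M$ is a constant multiple of $Y(u)=u+(e-m)u^2+\cdots$. The vector $(M_jb_j)$ is orthogonal to $(1,1,1)$ and to $(Y(u_j))$. These two vectors are independent, because $u_3>u_2$. Hence $M_jb_j$ is proportional to
\[
Y(u_{j+1})-Y(u_{j+2})=-\zeta_j(\zeta_{j+1}-\zeta_{j+2})\big[1+(e-m)(2q-u_j)+O(q^2)\big].
\]
After division by $M_j$ we find, for some real $\lambda$,
\[
b_j=\lambda(\zeta_{j+1}-\zeta_{j+2})\big[1-eu_j+O(q^2)\big].
\]
Here and below, the errors are uniform in $\zeta_2/\zeta_1$. Equation \eqref{kin} becomes
\[
S^2-1=u_j+\alpha u_j^2+\lambda^2(4q-3u_j)\big[1-2eu_j+O(q^2)\big]+O(q^3).
\]
Since $u_3-u_2\ge\frac34u_3\ge\frac34q$, subtraction of the equations for $j=2$ and $j=3$ gives $1-3\lambda^2=(1+\lambda^2)\,O(q)$. Thus $\lambda^2=\frac13+O(q)$, and
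\begin{equation}
S^2-1=4q\lambda^2+\omega u_j+\delta u_j^2+O(q^3),\qquad \omega=1-\lambda^2(3+8eq).
\label{quad}
\end{equation}
The same subtraction now gives $\omega=-\delta(u_2+u_3)+O(q^2)$. Substitution into \eqref{quad} yields
\begin{align}
S^2-1&=\frac{4q}3\Big(1-\frac{8e}3q\Big)+\delta\Big[\frac{4q}3(u_2+u_3)-u_2u_3\Big]+O(q^3),\label{S2}\\
0&=\delta\,(u_1-u_2)(u_1-u_3)+O(q^3).\label{third}
\end{align}

Put $\rho=u_1/q$, which lies in $[\frac13,1]$. By \eqref{sym}, $u_2+u_3=(2-\rho)q$ and $u_2u_3=(1-\rho)^2q^2$. We divide \eqref{third}, and the difference between \eqref{S2} and \eqref{S1}, by $\delta q^2$. This gives
\[
(3\rho-1)(\rho-1)=O(q),\qquad \rho\,(\tfrac23-\rho)=O(q).
\]
The two polynomials have no common zero, so the sum of their moduli has a positive minimum on $[\frac13,1]$. This is a contradiction when $q$ is small, and we have proved the last result.

\begin{theorem}\label{t:wake}
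There is a constant $a_*>0$ such that the Euler equations have no wake-free steady triad whose three legs belong to the small-amplitude branch and have heights below $a_*$.
\end{theorem}

The theorem places no restriction on the angles, the ratios of the heights, the speed $S$, or the size of the flow near the junction. The Y-shaped KP soliton therefore has no exact counterpart among small-amplitude gravity waves. Lokharu \& Nilsson (2026) recently used a different integral identity to exclude fully localized three-dimensional gravity waves. Their result assumes $\eta\in H^1(\mathbb R^2)$ and does not cover patterns with infinite crests.

\section{Concluding Remarks}\label{s:con}
Apart from the drag, the jump conditions at a triple point of the Euler equations depend on one function, the action $L(c)$ of the plane solitary wave. Under the convexity condition \eqref{convex}, the drag-free conditions select a unique Mach reflection and a unique critical angle. For water waves, finite amplitude lowers the largest stem amplification to $4-3a_0$ at first order. Three small solitary waves cannot balance mass, momentum and circulation by themselves, so any steady junction of them has a wake.

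Several problems remain open. The existence of triads with a wake, their emergence from initial data, and the bound $d=O(a_0^2)$ all require proof. Convexity of the Euler family has been established here only for small heights. It cannot extend past the energy maximum found by Longuet-Higgins \& Fenton (1974), where $P'=0$. We have not studied regular reflection, so $\theta_\crit$ marks the end of the Mach branch and does not exclude an overlap of the two patterns. Finally, no comparison with simulations has been made. Long Euler computations at small $a_0$ and moderate $k$ could distinguish \eqref{main} from \eqref{KY2}.

\appendix
\section{Expansion of the solitary-wave integrals}\label{app}
Small solitary waves were constructed by Friedrichs \& Hyers (1954) and Beale (1977), and high-order series for their integrals are known (Longuet-Higgins \& Fenton 1974). We include a short derivation of \eqref{series} because our proofs differentiate the remainders.

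Let $\xi$ now be the surface coordinate of the conformal map from a strip of unit depth, and let $\mathcal K$ be the Fourier multiplier with symbol $l\coth l$. The elevation satisfies Babenko's equation (see Clamond \& Dutykh 2013),
\[
c^2\mathcal K\eta=\eta+\eta\,\mathcal K\eta+\tfrac12\mathcal K(\eta^2).
\]
This is the Euler--Lagrange equation of the kinetic minus the potential energy,
\[
L=\tfrac12\int\big(c^2\eta\,\mathcal K\eta-\eta^2-\eta^2\mathcal K\eta\big)\dd\xi .
\]
With $\eta=\mu N(X)$ and $X=\sqrt\mu\,\xi$, we obtain
\begin{equation}
N=\mathcal A_\mu^{-1}\big[N\mathcal K_\mu N+\tfrac12\mathcal K_\mu(N^2)\big],\qquad
\frac{L}{\mu^{5/2}}=\Lambda(\mu):=\tfrac12\int\big(N\mathcal A_\mu N-N^2\mathcal K_\mu N\big)\dd X .
\label{bab}
\end{equation}
The symbols are $\mathcal K_\mu=\sqrt\mu\,l\coth(\sqrt\mu\,l)$ and $\mathcal A_\mu=\mathcal K_\mu+(\mathcal K_\mu-1)/\mu$, with $\mathcal A_0=1+l^2/3$. For $0\le\mu\le1$,
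\[
0\le\mathcal K_\mu-1\le\sqrt\mu\,|l|,\qquad \mathcal A_\mu\ge C^{-1}\Big(1+\frac{l^2}{1+\sqrt\mu\,|l|}\Big).
\]
Hence $\mathcal K_\mu:H^n\to H^{n-1}$ and $\mathcal A_\mu^{-1}:H^{n-1}\to H^n$ are bounded and norm-continuous in $\mu$.

At $\mu=0$, equation \eqref{bab} has the solution $N_0=\mathrm{sech}^2(\sqrt3X/2)$. The linearization there is the identity plus a compact operator, and its kernel is spanned by the odd function $N_{0X}$. For each $n\ge2$, the implicit function theorem gives a unique continuous branch of even solutions in $H^n$ for small $\mu$.

Every $\mu$-derivative of the symbols $\mathcal K_\mu$ and $\mathcal A_\mu^{-1}$ is bounded by a power of $1+|l|$, uniformly down to $\mu=0$. For small $\mu$, the linearization is invertible on the even functions in each of $H^2,\dots,H^n$. Difference quotients of \eqref{bab} therefore converge, with the loss of finitely many $X$-derivatives at each step. Taking $n$ large shows that $N$, as an element of $H^2$, and hence $\Lambda$, have any prescribed number of continuous derivatives on some interval $[0,\mu_1)$.

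Because $N$ is a critical point, only the explicit dependence on $\mu$ contributes to $\mathrm d\Lambda/\mathrm d\mu$. At $\mu=0$ we have $\partial_\mu\mathcal K_\mu=l^2/3$ and $\partial_\mu\mathcal A_\mu=l^2/3-l^4/45$. The integrals of $N_0^3$, $N_{0X}^2$, $N_{0XX}^2$ and $N_0N_{0X}^2$ equal $1/\sqrt3$ times $32/15$, $8/5$, $24/7$ and $32/35$, respectively. Thus
\[
\Lambda(0)=\frac14\int N_0^3\dd X=\frac8{15\sqrt3},\qquad
\frac{\mathrm d\Lambda}{\mathrm d\mu}(0)=\int\Big(\frac{N_{0X}^2}6-\frac{N_{0XX}^2}{90}-\frac{N_0N_{0X}^2}3\Big)\dd X=-\frac8{105\sqrt3}.
\]
This is the expansion of $L$ in \eqref{series}. It gives $P=L'=\gamma c\,\mu^{3/2}(1-\mu/5+\cdots)$, and the expansions of $E$, $M$ and $\Gamma$ follow from $E=cP-L$ and \eqref{ident}.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Amick, C. J. \& Toland, J. F. 1981 On solitary water-waves of finite amplitude. \emph{Arch. Ration. Mech. Anal.} \textbf{76}, 9--95.

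Beale, J. T. 1977 The existence of solitary water waves. \emph{Commun. Pure Appl. Math.} \textbf{30}, 373--389.

Clamond, D. \& Dutykh, D. 2013 Fast accurate computation of the fully nonlinear solitary surface gravity waves. \emph{Comput. Fluids} \textbf{84}, 35--38.

Fenton, J. 1972 A ninth-order solution for the solitary wave. \emph{J. Fluid Mech.} \textbf{53}, 257--271.

Friedrichs, K. O. \& Hyers, D. H. 1954 The existence of solitary waves. \emph{Commun. Pure Appl. Math.} \textbf{7}, 517--550.

Hoffman, D. W. \& Cahn, J. W. 1972 A vector thermodynamics for anisotropic surfaces. I. \emph{Surf. Sci.} \textbf{31}, 368--388.

Hu, L., Luo, X.-D. \& Wang, Z. 2024 Obliquely interacting solitary waves and wave wakes in free-surface flows. arXiv:2412.05034.

Knowles, J. \& Yeh, H. 2019 Fourfold amplification of solitary-wave Mach reflection at a vertical wall. \emph{J. Fluid Mech.} \textbf{861}, 517--523.

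Kodama, Y. \& Yeh, H. 2016 The KP theory and Mach reflection. \emph{J. Fluid Mech.} \textbf{800}, 766--786.

Leduque, T., Couderc, F., Kaczmarek, M., Barth\'elemy, E., Mordant, N. \& Michallet, H. 2026 Experimental and numerical simulations of near resonant 2D soliton interaction in shallow water. arXiv:2611.16520.

Li, W., Yeh, H. \& Kodama, Y. 2011 On the Mach reflection of a solitary wave: revisited. \emph{J. Fluid Mech.} \textbf{672}, 326--357.

Lokharu, E. \& Nilsson, D. 2026 Nonexistence of fully localized three-dimensional solitary gravity waves. arXiv:2612.05401.

Longuet-Higgins, M. S. 1974 On the mass, momentum, energy and circulation of a solitary wave. \emph{Proc. R. Soc. Lond. A} \textbf{337}, 1--13.

Longuet-Higgins, M. S. \& Fenton, J. D. 1974 On the mass, momentum, energy and circulation of a solitary wave. II. \emph{Proc. R. Soc. Lond. A} \textbf{340}, 471--493.

Melville, W. K. 1980 On the Mach reflexion of a solitary wave. \emph{J. Fluid Mech.} \textbf{98}, 285--297.

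Miles, J. W. 1977a Obliquely interacting solitary waves. \emph{J. Fluid Mech.} \textbf{79}, 157--169.

Miles, J. W. 1977b Resonantly interacting solitary waves. \emph{J. Fluid Mech.} \textbf{79}, 171--179.

Miles, J. W. 1977c Diffraction of solitary waves. \emph{Z. Angew. Math. Phys.} \textbf{28}, 889--902.

Ostrovsky, L. A. \& Shrira, V. I. 1976 Instability and self-refraction of solitons. \emph{Sov. Phys. JETP} \textbf{44}, 738--743.

Pedersen, G. 1994 Nonlinear modulations of solitary waves. \emph{J. Fluid Mech.} \textbf{267}, 83--108.

Perroud, P. H. 1957 The solitary wave reflection along a straight vertical wall at oblique incidence. PhD thesis, University of California, Berkeley.

Ryskamp, S., Maiden, M. D., Biondini, G. \& Hoefer, M. A. 2021 Evolution of truncated and bent gravity wave solitons: the Mach expansion problem. \emph{J. Fluid Mech.} \textbf{909}, A24.

Ryskamp, S. J., Hoefer, M. A. \& Biondini, G. 2022 Modulation theory for soliton resonance and Mach reflection. \emph{Proc. R. Soc. A} \textbf{478}, 20210823.

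Tanaka, M. 1993 Mach reflection of a large-amplitude solitary wave. \emph{J. Fluid Mech.} \textbf{248}, 637--661.

Wang, J. \& Hoefer, M. A. 2026 Modulation theory of Y- and X-wave Kadomtsev--Petviashvili solitons. arXiv:2610.31425.

\endgroup
\end{document}
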